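\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\M}{\mathcal{M}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\large\bf Global existence and optimal decay rates for the Timoshenko
system: a short proof for all wave speeds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
Mori, Xu and Kawashima proved that the damped nonlinear Timoshenko system
with equal wave speeds has global solutions for small data in the critical
Besov space $B^{3/2}_{2,1}(\R)$, and found the decay rates of these
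solutions and of their fractional derivatives. We deduce both results from
one differential inequality for a dyadic block of the solution. The proof
is self-contained. It uses no local existence theorem, no product,
composition or commutator theorem in Besov spaces, and no Green matrix.
It also applies to non-equal wave speeds, and the
$\dot{B}^{-1/2}_{2,\infty}$ norm of the data need not be small.
\end{abstract}

\section{Introduction}
We study the Cauchy problem on the real line for the Timoshenko system
with frictional damping,
\begin{equation}\label{beam}
\left\{\begin{array}{l}
\varphi_{tt}-(\varphi_x-\psi)_x=0,\\[1mm]
\psi_{tt}-\sigma(\psi_x)_x-(\varphi_x-\psi)+\gamma\psi_t=0.
\end{array}\right.
\end{equation}
The unknowns are the deflection $\varphi(t,x)$ of a beam and the angle
$\psi(t,x)$ through which its cross-section turns. We assume that
$\gamma>0$ and that $\sigma$ is smooth with $\sigma'>0$. The wave speeds at
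equilibrium are $1$ and $a:=\sqrt{\sigma'(0)}$. In terms of
$$
U=(v,u,z,y)^{\top}:=(\varphi_x-\psi,\ \varphi_t,\ \psi_x,\ \psi_t)^{\top},
$$
the problem becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
v_t=u_x-y,\qquad u_t=v_x,\qquad z_t=y_x,\\[1mm]
y_t=\sigma(z)_x+v-\gamma y,\\[1mm]
U|_{t=0}=U_0.
\end{array}\right.
\end{equation}
These are the variables of \cite{IHK}, apart from a constant factor $a$
in $z$.

\subsection{Known results}
Ide, Haramoto and Kawashima \cite{IHK} showed that the Fourier modes of the
linearized system are damped at the rate $c\xi^2/(1+\xi^2)$ if $a=1$, and
at the weaker rate $c\xi^2/(1+\xi^2)^2$ if $a\neq1$. Ide and Kawashima
\cite{IK} treated the nonlinear problem in Sobolev spaces of high order,
and Mori and Kawashima \cite{MK} refined the energy method.

The critical regularity was reached by Mori, Xu and Kawashima \cite{MXK}
for $a=1$. Their existence proof combines the local theory of \cite{XK1}
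with four dissipation lemmas, three of which are proved once in $L^2$ and
again in homogeneous Besov spaces. Their decay proof is a separate
argument. It rests on linear decay estimates modelled on \cite{XK2},
Duhamel's formula and a nonlinear inequality for time-weighted norms.
Xu, Mori and Kawashima \cite{XMK} then obtained global existence and the
rate $(1+t)^{-1/4}$ in $L^2$ for $a\neq1$. Both papers use the nonlinear
calculus of Besov spaces, and both assume smallness in
$\dot{B}^{-1/2}_{2,\infty}$ for the decay.

Later work on partially dissipative systems often uses Lyapunov functionals
on dyadic blocks, in the spirit of \cite{D,BZ}. See Crin-Barat and Danchin
\cite{CD} for symmetric relaxation in one dimension, and \cite{CPSX} for the
Euler--Maxwell system. Crin-Barat, Liverani, Shou and Zuazua \cite{CLSZ}
construct Lyapunov functionals for linear systems with non-symmetric
relaxation, including the Timoshenko system, and point out that these can
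be used in nonlinear problems.

\subsection{Main results}
Our purpose is to give a short proof of the two theorems of \cite{MXK}.
The speed $a>0$ is arbitrary throughout.

\begin{thm}\label{thm1}
There are constants $\delta_0,C_0>0$, depending only on $\sigma$ and
$\gamma$, with the following property. For every $U_0\in B^{3/2}_{2,1}(\R)$
with $\|U_0\|_{B^{3/2}_{2,1}}\leq\delta_0$, problem \eqref{sys} has exactly
one global solution
$$
U\in\tC(B^{3/2}_{2,1})\cap\tC^1(B^{1/2}_{2,1}).
$$
It belongs to $\mathcal{C}^1([0,\infty)\times\R)$ and satisfies
\begin{multline}\label{energy}
\|U\|_{\tL^\infty(B^{3/2}_{2,1})}+\|y\|_{\tL^2(B^{3/2}_{2,1})}
+\|(v,z_x)\|_{\tL^2(B^{1/2}_{2,1})}\\
+\|u_x\|_{\tL^2(B^{-1/2}_{2,1})}\leq C_0\|U_0\|_{B^{3/2}_{2,1}}.
\end{multline}
\end{thm}

\begin{thm}\label{thm2}
The constant $\delta_0$ can be chosen so that the following also holds. Let
$U$ be the solution of Theorem \ref{thm1}, and assume that
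$$
\M:=\|U_0\|_{B^{3/2}_{2,1}}+\|U_0\|_{\dot{B}^{-1/2}_{2,\infty}}<\infty.
$$
Then, for all $t\geq0$,
\begin{align}
\|\Lambda^\ell U(t)\|_{B^{1/2-\ell}_{2,1}}
&\lesssim\M(1+t)^{-\frac14-\frac\ell2}\qquad(0\leq\ell<1/2),\label{dec1}\\
\|\Lambda^{1/2}U(t)\|_{\dot{B}^0_{2,1}}
&\lesssim\M(1+t)^{-\frac12},\label{dec2}
\end{align}
where $\Lambda^\ell$ is the Fourier multiplier with symbol $|\xi|^\ell$.
\end{thm}

Since $L^1\hookrightarrow\dot{B}^{-1/2}_{2,\infty}$ by Lemma \ref{bern}
below, integrable data are a special case.

\begin{cor}
If the data in Theorem \ref{thm2} belong to $L^1(\R)$, then
$$
\|\Lambda^\ell U(t)\|_{L^2}\lesssim
\|U_0\|_{B^{3/2}_{2,1}\cap L^1}(1+t)^{-\frac14-\frac\ell2}
\qquad(0\leq\ell\leq1/2).
$$
\end{cor}

\begin{rem}
For $a=1$ and small $\M$, these are Theorems 1.1, 1.2 and Corollary 1.1 of
\cite{MXK}. For $a\neq1$ they contain Theorems 1.1 and 1.2 of \cite{XMK},
and add the decay of the fractional derivatives. The word ``optimal''
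means that the rates are those of the linearized problem.
\end{rem}

Both theorems come from an inequality
$$
\frac{d}{dt}\mathcal{L}_q+c\,\mathcal{D}_q\leq C\|R_q\|_{L^2}^2
$$
for the $q$-th dyadic block (Lemma \ref{lyap}). We keep the true coefficient
$\sigma'(z)$ at high frequencies and freeze it at low frequencies. The
remainder $R_q$ then loses no derivative and always contains the dissipated
factor $z_x$. Summation over $q$ gives all of \eqref{energy} at once.
Gronwall's lemma, started at time $T/2$, gives the linear recurrence
$$
Y(T)\lesssim\M(1+T)^{-1/2}+\delta_0Y(T/2)
$$
for the $\dot{B}^{1/2}_{2,1}$ size $Y(T)$ of the solution after time $T$.
The decay rates follow from it without a second bootstrap.

Several ingredients are borrowed. The cross terms in $\mathcal{L}_q$ are
those of \cite{IHK,MK,MXK,XMK}, and we collect them in one functional per
block as in \cite{D,CD,CPSX}. A constant-coefficient inequality with a
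squared source, which loses a derivative, is used for the $L^2$ decay in
\cite{XMK}. The idea of first propagating a negative Besov norm, so that it
need not be small, is taken from Xin and Xu \cite{XX}; see also \cite{CD}.
Estimating commutators by finite differences is classical (compare
\cite{CET}), as is Friedrichs' construction of solutions (see \cite{BCD}).
Our contribution is the arrangement that lets one inequality serve both
theorems, and the resulting short decay argument.

Sect.~\ref{sec2} contains all the nonlinear estimates. Theorem \ref{thm1}
is proved in Sect.~\ref{sec3} and Theorem \ref{thm2} in Sect.~\ref{sec4}.
The function spaces are defined in Sect.~\ref{sec5} (Appendix).

\medskip\noindent\textbf{Notations.}
The norm and scalar product of real $L^2(\R)$ are $\|\cdot\|$ and
$\ip{\cdot}{\cdot}$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\R)$.
The positive constants $c$, $C$, and those implicit in $\lesssim$ and
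$\approx$, depend only on $\sigma$ and $\gamma$.

\section{Tools}\label{sec2}
We write $w_q$ for the dyadic blocks of a function $w$. They may be the
inhomogeneous blocks $\Delta_qw$ $(q\geq-1)$ or the homogeneous blocks
$\dot\Delta_qw$ $(q\in\Z)$. The two families agree for $q\geq0$, and
Lemmas \ref{bern}, \ref{rem} and \ref{lyap} hold for either one. Put
$d_hw:=w(\cdot-h)-w$. The following Bernstein inequalities are immediate
from Plancherel's theorem and the support of $\widehat{w_q}$.

\begin{lem}\label{bern}
For every $q$, $h\in\R$ and $0\leq\ell\leq1$,
\begin{gather*}
\|\partial_xw_q\|\leq\tfrac83\,2^q\|w_q\|,\qquad
\|\Lambda^\ell\dot\Delta_qw\|\approx2^{q\ell}\|\dot\Delta_qw\|,\qquad
\|w_q\|_\infty\lesssim2^{q/2}\|w_q\|,\\
\|w_q\|\lesssim\min\big(\|w\|,2^{q/2}\|w\|_{L^1}\big),\qquad
\|d_hw_q\|\lesssim\min(1,2^q|h|)\|w_q\|.
\end{gather*}
In particular,
$\|w\|_\infty\lesssim\|w\|_{\dot{B}^{1/2}_{2,1}}\lesssim\|w\|_{B^{1/2}_{2,1}}$
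for $w\in L^2$.
\end{lem}

For $w\in L^2$, summing the bound on $d_h$ over the homogeneous blocks gives
\begin{equation}\label{transl}
\|d_hw\|\lesssim(1+2^q|h|)\,\omega_q(w),\qquad
\omega_q(w):=\sum_{k\in\Z}\min(1,2^{k-q})\|\dot\Delta_kw\|.
\end{equation}
Since $2^{q/2}\min(1,2^{k-q})=2^{-|k-q|/2}2^{k/2}$, we have on any time
interval $I$
\begin{equation}\label{omega}
\sum_{q\in\Z}2^{q/2}\sup_{t\in I}\omega_q(w(t))
\lesssim\|w\|_{\tL^\infty_I(\dot{B}^{1/2}_{2,1})}
\lesssim\|w\|_{\tL^\infty_I(B^{1/2}_{2,1})}.
\end{equation}

The only nonlinear term in \eqref{sys} is $\sigma(z)_x$. We define a
coefficient $\beta_q$ and a remainder $R_q$ by
\begin{equation}\label{split}
\big(\sigma(z)_x\big)_q=\beta_q\,\partial_xz_q+R_q,\qquad
\beta_q:=\begin{cases}\sigma'(z),&q\geq0,\\ a^2,&q<0.\end{cases}
\end{equation}

\begin{lem}\label{rem}
Let $z\in B^{3/2}_{2,1}$ and $\|(z,z_x)\|_\infty\leq1$. Then
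\begin{align}
\|R_q\|&\lesssim\|z_x\|\min\big(\|z\|_\infty,\,2^{q/2}\|z\|\big)
&&(q<0),\label{Rlow}\\
\|R_q\|&\lesssim\|z_x\|_\infty\,\omega_q(z)&&(q\geq0),\label{R1}\\
\|R_q\|&\lesssim2^{-q}\|z_x\|_\infty\big(\omega_q(z)+\omega_q(z_x)\big)
&&(q\geq0).\label{R2}
\end{align}
\end{lem}

\begin{proof}
Put $b=\sigma'(z)$. For $q<0$, $R_q$ is a block of $(b-a^2)z_x$, and
$|b-a^2|\lesssim|z|$. Estimating this product in $L^2$ and in $L^1$ gives
\eqref{Rlow}.

For $q\geq0$, the operator $\Delta_q$ is the convolution with
$K_q(h)=2^qK(2^qh)$, where $K$ is a Schwartz function. Hence
$$
R_q(x)=\int K_q(h)\,d_hb(x)\,z_x(x-h)\,dh.
$$
As $|d_hb|\lesssim|d_hz|$, Minkowski's inequality and \eqref{transl} give
\eqref{R1}.

Next, $d_hb(x)=-h\int_0^1b_x(x-sh)\,ds$, and $\int hK_q(h)\,dh=0$ because
$\widehat{K}$ vanishes near the origin. Therefore
$$
R_q(x)=-\int_0^1\!\!\int hK_q(h)
\big[b_x(x-sh)z_x(x-h)-b_x(x)z_x(x)\big]\,dh\,ds.
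$$
The bracket equals $(d_{sh}b_x)\,z_x(\cdot-h)+b_x\,d_hz_x$. From
$b_x=\sigma''(z)z_x$ we get $|b_x|\lesssim|z_x|$ and
$|d_{sh}b_x|\lesssim|d_{sh}z|+|d_{sh}z_x|$. By \eqref{transl}, the $L^2$
norm of the bracket is thus at most
$$
C\|z_x\|_\infty(1+2^q|h|)\big(\omega_q(z)+\omega_q(z_x)\big).
$$
Since $\int|hK_q(h)|(1+2^q|h|)\,dh\lesssim2^{-q}$, this proves \eqref{R2}.
\end{proof}

If $\|(z,z_x)\|_\infty\leq1$ on a time interval $I$, then
\eqref{omega}--\eqref{R1} also show that
\begin{equation}\label{flux}
\|\sigma(z)_x\|_{\tL^\infty_I(B^{1/2}_{2,1})}
\lesssim\|z\|_{\tL^\infty_I(B^{3/2}_{2,1})}.
\end{equation}

\section{Global-in-time existence}\label{sec3}
For $n\in\{1,2,\dots,\infty\}$, let $J_n$ be the orthogonal projection of
$L^2$ onto the functions with spectrum in $[-n,n]$, so that
$J_\infty=\mathrm{Id}$. We consider
\begin{equation}\label{sysn}
\left\{\begin{array}{l}
v_t=u_x-y,\qquad u_t=v_x,\qquad z_t=y_x,\\[1mm]
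y_t=J_n\sigma(z)_x+v-\gamma y,\\[1mm]
U=J_nU,\qquad U|_{t=0}=J_nU_0,
\end{array}\right.
\end{equation}
which is \eqref{sys} when $n=\infty$. Solutions on $[0,T]$ are taken in
$\tC_T(B^{3/2}_{2,1})\cap\mathcal{C}^1([0,T],L^2)$. Their energy and
dissipation norms are
\begin{align*}
E(T)&:=\|U\|_{\tL^\infty_T(B^{3/2}_{2,1})},\\
D(T)&:=\|y\|_{\tL^2_T(B^{3/2}_{2,1})}+\|(v,z_x)\|_{\tL^2_T(B^{1/2}_{2,1})}
+\|u_x\|_{\tL^2_T(B^{-1/2}_{2,1})}.
\end{align*}
Put $\mu_q:=\frac1{64}\min(1,4^{-q})$. By Lemma \ref{bern},
\begin{equation}\label{mu}
\mu_q\|\partial_xw_q\|^2\leq\tfrac19\|w_q\|^2.
\end{equation}
The dissipation of one block is
$$
\mathcal{D}_q:=\|y_q\|^2+G_q,\qquad
G_q:=\mu_q\|v_q\|^2+\mu_q\|a^2\partial_xz_q\|^2+\mu_q^2\|\partial_xu_q\|^2.
$$

\begin{lem}[The Lyapunov inequality]\label{lyap}
There is $\delta_1>0$ such that, for any solution of \eqref{sysn} with
$E(T)\leq\delta_1$ and any $q$, some functional
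$\mathcal{L}_q\approx\|U_q\|^2$ satisfies
\begin{equation}\label{key}
\frac{d}{dt}\mathcal{L}_q+c\,\mathcal{D}_q\leq C\|R_q\|^2
\qquad\mbox{on }[0,T].
\end{equation}
All constants are independent of $n$, $q$ and $T$.
\end{lem}

\begin{proof}
Since $z_t=y_x$, we have $\|(z,z_x,z_t)\|_\infty\leq C\delta_1$, and we
require $C\delta_1\leq1$. The block $U_q$ satisfies the first three
equations of \eqref{sysn}, and
$$
\partial_ty_q=J_n(\beta_q\partial_xz_q+R_q)+v_q-\gamma y_q.
$$
We shall pair this equation only with functions in the range of $J_n$, so
$J_n$ drops out of the computation.

\medskip\noindent\underline{\textit{Step 1: The energy}}

Let $H:=\int(v_q^2+u_q^2+\beta_qz_q^2+y_q^2)\,dx\approx\|U_q\|^2$.
Integration by parts gives
$$
\frac{dH}{dt}+2\gamma\|y_q\|^2
=\int\big(z_q^2\,\partial_t\beta_q-2z_qy_q\,\partial_x\beta_q\big)\,dx
+2\ip{R_q}{y_q}.
$$
The integral vanishes for $q<0$. For $q\geq0$ it is at most
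$C\delta_1\mathcal{D}_q$, because then
$\|z_q\|^2\approx\mu_q\|\partial_xz_q\|^2$. Hence
\begin{equation}\label{H}
\frac{dH}{dt}+\gamma\|y_q\|^2\leq C\delta_1\mathcal{D}_q+C\|R_q\|^2.
\end{equation}

\noindent\underline{\textit{Step 2: The cross term}}

Put $p:=a^2\partial_xz_q$ and
$r:=(\beta_q-a^2)\partial_xz_q+R_q-\gamma y_q$, so that
$\partial_ty_q=v_q+p+J_nr$. The equations give
\begin{align*}
\frac{d}{dt}\ip{v_q+p}{y_q}&=\|v_q+p\|^2+\ip{v_q+p}{r}
+\ip{\partial_xu_q}{y_q}\\
&\qquad-\|y_q\|^2-a^2\|\partial_xy_q\|^2,\\
\frac{d}{dt}\,a^2\ip{u_q}{z_q}&=-\ip{v_q}{p}-a^2\ip{\partial_xu_q}{y_q},\\
\frac{d}{dt}\,\mu_q\ip{v_q}{\partial_xu_q}&=\mu_q\|\partial_xu_q\|^2
-\mu_q\|\partial_xv_q\|^2-\mu_q\ip{\partial_xu_q}{y_q}.
\end{align*}
Define
$$
S:=\mu_q\big(\ip{v_q+p}{y_q}+a^2\ip{u_q}{z_q}
+\mu_q\ip{v_q}{\partial_xu_q}\big).
$$
By \eqref{mu}, $|S|\lesssim\|U_q\|^2$. We add the three identities and use
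\eqref{mu} together with
$$
\|v_q+p\|^2-\ip{v_q}{p}\geq\tfrac12\big(\|v_q\|^2+\|p\|^2\big).
$$
The result is
$$
\frac{dS}{dt}\geq\Big(\frac12-\frac19\Big)G_q
-C\sqrt{G_q}\,\big(\|y_q\|+\sqrt{\mu_q}\,\|r\|\big)-C\|y_q\|^2.
$$
Since $\sqrt{\mu_q}\,\|r\|\lesssim\delta_1\sqrt{G_q}+\|R_q\|+\|y_q\|$,
Young's inequality yields
\begin{equation}\label{S}
\frac{dS}{dt}\geq\Big(\frac14-C\delta_1\Big)G_q-C\|y_q\|^2-C\|R_q\|^2.
\end{equation}

Now let $\mathcal{L}_q:=H-\theta S$ with $0<\theta\leq1$. By \eqref{H} and
\eqref{S},
$$
\frac{d}{dt}\mathcal{L}_q+(\gamma-C\theta)\|y_q\|^2+\frac\theta4G_q
\leq C\delta_1\mathcal{D}_q+C\|R_q\|^2.
$$
Fix $\theta$ so small that $C\theta\leq\gamma/2$ and
$\mathcal{L}_q\approx\|U_q\|^2$. Then take $\delta_1$ small enough to absorb
$C\delta_1\mathcal{D}_q$.
\end{proof}

The a priori estimate is the sum of these inequalities.

\begin{prop}\label{apriori}
After decreasing $\delta_1$, there is $C_0\geq1$, independent of $n$ and
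$T$, such that every solution of \eqref{sysn} with $E(T)\leq\delta_1$
satisfies
\begin{equation}\label{ED}
E(T)+D(T)\leq C_0\|U_0\|_{B^{3/2}_{2,1}}.
\end{equation}
\end{prop}

\begin{proof}
We use the inhomogeneous blocks, for which $\mu_q\approx4^{-q}$. Integrate
\eqref{key} in time, take square roots, multiply by $2^{3q/2}$ and sum. This
gives
$$
E(T)+D(T)\lesssim\|U_0\|_{B^{3/2}_{2,1}}
+\sum_{q\geq-1}2^{3q/2}\|R_q\|_{L^2_T(L^2)}.
$$
Lemma \ref{bern} and the triangle inequality imply
\begin{equation}\label{zx}
\|z_x\|_{L^2_T(L^2)}+\|z_x\|_{L^2_T(L^\infty)}\lesssim D(T).
\end{equation}
So by \eqref{Rlow}, \eqref{R2} and \eqref{omega}, the sum over $q$ is at
most $CE(T)D(T)$. As $D(T)\lesssim\sqrt{T}E(T)$ is finite, this term is
absorbed when $\delta_1$ is small.
\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm1}}.}
Let $\delta_0\leq\delta_1/(2C_0)$.

\medskip\noindent\underline{\textit{Step 1: Approximate solutions}}

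For finite $n$, \eqref{sysn} is an ordinary differential equation in
$(J_nL^2)^4$ whose right-hand side is Lipschitz on bounded sets. Let $U^n$
be its maximal solution. It has finitely many nonzero blocks
$\Delta_qU^n$, so $E(T)$ is continuous in $T$. We have
$E(0)\leq\delta_1/2$, and by \eqref{ED}, $E(T)\leq\delta_1$ implies
$E(T)\leq\delta_1/2$. Thus $E$ never reaches $\delta_1$. Hence $U^n$ is
global and satisfies \eqref{ED} for all $T$.

\medskip\noindent\underline{\textit{Step 2: Convergence and uniqueness}}

The function $U^n$ solves the equations in \eqref{sys} up to the error
$e^n:=(J_n-\mathrm{Id})\sigma(z^n)_x$ in the fourth one. By \eqref{flux},
$\|e^n(t)\|\lesssim n^{-1/2}$. For $m\geq n$, put
$(\tilde v,\tilde u,\tilde z,\tilde y):=U^n-U^m$. Then
$$
\sigma(z^n)-\sigma(z^m)=\bar b\tilde z,\qquad
\bar b:=\int_0^1\sigma'(z^m+s\tilde z)\,ds,
$$
and therefore
$$
\frac{d}{dt}\int(\tilde v^2+\tilde u^2+\bar b\tilde z^2+\tilde y^2)\,dx
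+2\gamma\|\tilde y\|^2=\int\bar b_t\tilde z^2\,dx+2\ip{e^n-e^m}{\tilde y}.
$$
The functions $\bar b$, $1/\bar b$ and $\bar b_t$ are bounded uniformly in
$n$ and $m$. By Gronwall's lemma, $(U^n)$ is a Cauchy sequence in
$\mathcal{C}([0,T],L^2)$ for every $T$. Its limit $U$ solves \eqref{sys} in
the sense of distributions. It satisfies \eqref{ED} by Fatou's lemma for the
sums over $q$, and letting $T\to\infty$ gives \eqref{energy}.

The same identity, without the errors, holds for any two solutions of
\eqref{sys} in the class of the theorem. Again $\bar b$, $1/\bar b$ and
$\bar b_t$ are bounded, whether or not the solutions are small. This proves
uniqueness.

\medskip\noindent\underline{\textit{Step 3: Regularity}}

Both $U$ and $\sigma(z)-\sigma(0)$ are continuous in time with values in
$L^2$. Hence so are $\Delta_qU$ and, by the equations, $\Delta_qU_t$.
Moreover $U\in\tL^\infty(B^{3/2}_{2,1})$, and
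$U_t\in\tL^\infty(B^{1/2}_{2,1})$ by \eqref{flux}. So the series
$\sum_q\Delta_qU$ and $\sum_q\Delta_qU_t$ converge uniformly in time, in
$B^{3/2}_{2,1}$ and $B^{1/2}_{2,1}$ respectively. Thus
$U\in\tC(B^{3/2}_{2,1})\cap\tC^1(B^{1/2}_{2,1})$. By Lemma \ref{bern}, the
series for $U$, $U_x$ and $U_t$ also converge uniformly in $(t,x)$, so $U$
is of class $\mathcal{C}^1$. \hfill$\square$

\section{Optimal decay rates}\label{sec4}
Let $U$ be the solution just constructed, and assume $\M<\infty$. We now
apply Lemma \ref{lyap} with $n=\infty$ and the homogeneous blocks
$U_q=\dot\Delta_qU$. For these $\|\partial_xw_q\|\approx2^q\|w_q\|$, so
$\mathcal{D}_q\gtrsim4^{-|q|}\mathcal{L}_q$ for every $q\in\Z$. Gronwall's
lemma turns \eqref{key} into
\begin{equation}\label{gron}
\|U_q(t)\|\lesssim e^{-c4^{-|q|}(t-\tau)}\|U_q(\tau)\|
+\|R_q\|_{L^2(\tau,\infty;L^2)},\qquad0\leq\tau\leq t.
\end{equation}
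The damping is weak at both ends of the spectrum. The next lemma shows that
the solution is correspondingly small there.

\begin{lem}\label{unif}
For all $q\in\Z$ and $t\geq0$, we have
$2^{q/2}\|U_q(t)\|\lesssim2^{-|q|}\M$.
\end{lem}

\begin{proof}
For $q\geq0$ this is contained in \eqref{energy}. For $q<0$, we use
\eqref{gron} with $\tau=0$, and then \eqref{Rlow}, \eqref{zx} and
\eqref{energy}:
$$
\|U_q(t)\|\lesssim2^{q/2}\Big(\|U_0\|_{\dot{B}^{-1/2}_{2,\infty}}
+\|z\|_{L^\infty(L^2)}\|z_x\|_{L^2(L^2)}\Big)\lesssim2^{q/2}\M.
$$
The last step holds because the product is at most $C\delta_0\M$.
\end{proof}

\begin{prop}\label{tail}
If $\delta_0$ is small enough, depending only on $\sigma$ and $\gamma$, then
$$
Y(T):=\sum_{q\in\Z}2^{q/2}\sup_{t\geq T}\|U_q(t)\|
\lesssim\M(1+T)^{-1/2}\qquad(T\geq0).
$$
\end{prop}

\begin{proof}
Take $\tau=T/2$ and $t\geq T$ in \eqref{gron}. With Lemma \ref{unif}, we
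obtain
$$
Y(T)\lesssim\M\sum_{q\in\Z}2^{-|q|}e^{-c4^{-|q|}T/2}
+\sum_{q\in\Z}2^{q/2}\|R_q\|_{L^2(T/2,\infty;L^2)}.
$$
The terms of the first sum are at most
$C\min\big(2^{-|q|},2^{|q|}(1+T)^{-1}\big)$, so this sum is at most
$C(1+T)^{-1/2}$.

In the second sum, for $q<0$ we use \eqref{Rlow} and the bound
$\|z(t)\|_\infty\lesssim Y(T/2)$, valid for $t\geq T/2$. For $q\geq0$ we use
\eqref{R1} and \eqref{omega}. In view of \eqref{zx} and \eqref{energy}, the
second sum is at most
$$
C\big(\|z_x\|_{L^2(L^2)}+\|z_x\|_{L^2(L^\infty)}\big)Y(T/2)
\lesssim\delta_0Y(T/2).
$$
Thus, for some $C_1$ depending only on $\sigma$ and $\gamma$,
$$
Y(T)\leq C_1\M(1+T)^{-1/2}+C_1\delta_0Y(T/2).
$$
The quantity $N(T):=\sup_{0\leq s\leq T}(1+s)^{1/2}Y(s)$ is finite by Lemma
\ref{unif}, and the last inequality gives
$N(T)\leq C_1\M+\sqrt2\,C_1\delta_0N(T)$. If $\sqrt2\,C_1\delta_0\leq1/2$,
then $N(T)\leq2C_1\M$.
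\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm2}}.}
Let $0\leq\ell\leq1/2$ and $\rho:=(1+t)^{-1/2}$. We use Lemma \ref{unif} for
$2^q\leq\rho$ and Proposition \ref{tail} for $2^q>\rho$:
$$
\|U(t)\|_{\dot{B}^\ell_{2,1}}
\lesssim\M\sum_{2^q\leq\rho}2^{q(\ell+\frac12)}+\rho^{\ell-\frac12}Y(t)
\lesssim\M\,\rho^{\ell+\frac12}.
$$
For $\ell=1/2$ this is \eqref{dec2}. Estimate \eqref{dec1} follows as well,
since $\rho\leq1$ and, by Lemma \ref{bern},
$$
\|\Lambda^\ell U\|_{B^{1/2-\ell}_{2,1}}
\lesssim\|\Lambda^\ell U\|+\sum_{q\geq0}2^{q/2}\|U_q\|
\lesssim\|U\|_{\dot{B}^\ell_{2,1}}+\|U\|_{\dot{B}^{1/2}_{2,1}}.
$$
This completes the proof. \hfill$\square$

\section{Appendix}\label{sec5}
This section contains definitions only; see \cite{BCD} for background. Fix
a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$
on $[-\frac34,\frac34]$ and supported in $[-\frac43,\frac43]$. Then
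$\phi(\xi):=\chi(\xi/2)-\chi(\xi)$ is supported in
$\{\frac34\leq|\xi|\leq\frac83\}$. For $q\in\Z$, $\dot\Delta_q$ is the
Fourier multiplier with symbol $\phi(2^{-q}\xi)$. We set
$\Delta_q:=\dot\Delta_q$ for $q\geq0$, and let $\Delta_{-1}$ have symbol
$\chi$. Every $w\in L^2$ is the $L^2$ sum of either family of blocks.

The Besov norms used above are
\begin{gather*}
\|w\|_{B^s_{2,1}}:=\sum_{q\geq-1}2^{qs}\|\Delta_qw\|,\qquad
\|w\|_{\dot{B}^s_{2,1}}:=\sum_{q\in\Z}2^{qs}\|\dot\Delta_qw\|,\\
\|w\|_{\dot{B}^s_{2,\infty}}:=\sup_{q\in\Z}2^{qs}\|\dot\Delta_qw\|.
\end{gather*}
In the Chemin--Lerner norms \cite{CL} on a time interval $I$, the time norm
is taken before the sum:
$$
\|w\|_{\tL^r_I(B^s_{2,1})}:=\sum_{q\geq-1}2^{qs}\|\Delta_qw\|_{L^r(I;L^2)},
$$
and likewise for $\dot{B}^s_{2,1}$ with the homogeneous blocks. The
subscript $T$ stands for $I=[0,T]$, and no subscript for $I=[0,\infty)$.
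The space $\tC_I(B^s_{2,1})$ consists of the $w\in\mathcal{C}(I,B^s_{2,1})$
that lie in $\tL^\infty_I(B^s_{2,1})$. The space $\tC^1_I(B^s_{2,1})$
consists of the $w\in\mathcal{C}^1(I,B^s_{2,1})$ with
$w_t\in\tL^\infty_I(B^s_{2,1})$.

\end{document}
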